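\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\nat}{^{\natural}}
\newcommand{\sa}[1]{\langle #1 \rangle}

\begin{document}

\title[Paths, spikes, and polymatroid minors]{Paths, spikes, and the connectivity of polymatroid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tutte proved that the connectivity between two sets in a matroid can be preserved while every other element is deleted or contracted. This fails for polymatroids, even if a bounded number of elements may be kept. This paper shows that, for every $k$, long paths and large spikes are the only causes of this failure in $k$-polymatroids. More generally, in their absence, every small minor of the natural matroid of a $k$-polymatroid arises from a bounded-size minor of the polymatroid. We use this to extend to $k$-polymatroids the theorems of Geelen, Gerards, and Whittle on well-quasi-ordering and on Rota's Conjecture for bounded branch-width. We also find the unavoidable minors of large connected $k$-polymatroids.
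\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Tutte \cite{wtt} showed that each element of a connected matroid can be deleted or contracted without losing connectedness, and Brylawski \cite{bry} and Seymour \cite{sey} showed that a given connected minor can be kept as well. Weaker forms of these results were obtained for $k$-polymatroids by Hall \cite{hall} and for $2$-polymatroids by Gershkoff and Oxley \cite{go}. The corresponding tool for higher connectivity is Tutte's Linking Theorem \cite{link}, on which much of the theory of matroid minors depends. That theorem fails badly for polymatroids. So does Rota's Conjecture, as Oxley, Semple, and Whittle \cite{osw1} proved. In this paper, we identify the two structures that are responsible for the first failure and, when the branch-width is bounded, for the second.

A {\it $k$-polymatroid} $M$ consists of a finite set $E$, or $E(M)$, and a non-decreasing, submodular, integer-valued function $r$ on the subsets of $E$ such that $r(\emptyset) = 0$ and every element has rank at most $k$. The rank of a set $X$ is $r(X)$ in the {\it deletion} $M\ba e$, and is $r(X \cup e) - r(\{e\})$ in the {\it contraction} $M/e$. A {\it minor} is the result of a sequence of these operations. We write $\lambda_M(X) = r(X) + r(E-X) - r(E)$ and, for disjoint sets $S$ and $T$,
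$$\kappa_M(S,T) = \min\{\lambda_M(X) : S \subseteq X \subseteq E - T\}.$$

There are also operations lying between deletion and contraction. For $j$ in $\{0,1,\dots,k\}$, the {\it $j$-compression} of $e$ places $j$ points freely on $e$, contracts them, and deletes $e$. It gives a subset $X$ of $E - e$ the rank
$$\min\{r(X) + j,\ r(X \cup e)\} - \min\{j, r(\{e\})\}.$$
Thus $0$-compression is deletion and $k$-compression is contraction. These operations, or special cases of them, appear in \cite{bl, gj, osw1, osw2, young}. We call the result of a sequence of compressions a {\it reduction}. Reductions correspond to minors of the natural matroid, whose definition is recalled in Section~\ref{prelim}, so matroid theory applies to them. The difficulty is to pass from reductions to minors.

Two polymatroids are {\it equivalent} if, after relabelling, their rank functions differ by a modular function. Their corresponding minors then have the same connectivity functions. We say that $M$ {\it contains} $N$ if some reduction of $M$ is equivalent to $N$. For $n \ge 3$, the {\it path} $P_n$ is the $2$-polymatroid on the edges of an $n$-edge path in which the rank of a set of edges is the number of vertices it meets. The {\it spike} $\Lambda_n$ is the $2$-polymatroid whose rank function is the sum of those of $U_{1,n}$ and $U_{n-1,n}$. It consists of $n$ concurrent lines in rank $n$.

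Our main theorem says that, unless one of these is present, all but a bounded number of the compressions in a reduction can be taken to be deletions or contractions.

\begin{theorem}
\label{main}
For all $k$, $m$, and $n$, there is an integer $f$ with the following property. If a $k$-polymatroid $M$ contains neither $P_n$ nor $\Lambda_n$, then every reduction of $M$ with at most $m$ elements is a reduction of a minor of $M$ with at most $f$ elements.
\end{theorem}

A class of polymatroids has the {\it linking property} if, for each $t$, there is an integer $f$ such that, whenever $M$ is in the class and $\kappa_M(S,T) = t$, there is a minor $N$ of $M$ with $S \cup T \subseteq E(N)$ such that $\kappa_N(S,T) = t$ and $|E(N) - (S \cup T)| \le f$. For matroids, Tutte's theorem gives $f = 0$.

\begin{corollary}
\label{linking}
For all $k$ and $n$, the class of $k$-polymatroids that contain neither $P_n$ nor $\Lambda_n$ has the linking property.
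\end{corollary}

Both obstructions are genuine. The connectivity between the two end elements of $P_n$ is one, and it becomes zero if any other element is deleted or contracted. The connectivity between two elements of $\Lambda_n$ is two, and it becomes one if any other element is deleted or contracted. Hence a class of $k$-polymatroids that is closed under compressions has the linking property if and only if, for some $n$, no member is equivalent to $P_n$ or $\Lambda_n$.

Bonin and Long \cite{bl} found infinitely many excluded minors for the $2$-polymatroids whose natural matroids are binary. Theorem~\ref{main} accounts for all such infinite families.

\begin{corollary}
\label{natcor}
Let $\mathcal{M}$ be a minor-closed class of matroids with finitely many excluded minors. For all $k$ and $n$, all but finitely many of the $k$-polymatroids that are excluded minors for having a natural matroid in $\mathcal{M}$ contain $P_n$ or $\Lambda_n$.
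\end{corollary}

A polymatroid is {\it $\mathbb{F}$-representable} if its elements can be assigned subspaces of a vector space over $\mathbb{F}$ so that rank is the dimension of the span. A class is {\it strongly well-quasi-ordered} if, whenever the elements of members $M_1,M_2,\ldots$ are labelled from a well-quasi-order, there are indices $i < j$ and an isomorphism from $M_i$ to a minor of $M_j$ under which labels weakly increase. The next two theorems extend results for matroids of Geelen, Gerards, and Whittle \cite{ggw} and of Geelen and Whittle \cite{gw}, respectively. In both, $\mathbb{F}$ is a finite field.

\begin{theorem}
\label{wqo}
A minor-closed class of $\mathbb{F}$-representable $k$-polymatroids of bounded branch-width is strongly well-quasi-ordered if and only if it has the linking property. In particular, it is strongly well-quasi-ordered if, for some $n$, no member contains $P_n$ or $\Lambda_n$.
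\end{theorem}

\begin{theorem}
\label{rota}
Let $\mathcal{R}$ be a minor-closed class of $\mathbb{F}$-representable $k$-polymatroids. For all $n$ and $w$, all but finitely many of the $k$-polymatroids of branch-width at most $w$ that are excluded minors for $\mathcal{R}$ contain $P_n$ or $\Lambda_n$.
\end{theorem}

Theorem~\ref{main} and its corollaries are proved in Section~\ref{paths}, following some preliminaries in Section~\ref{prelim}. Theorems~\ref{wqo} and \ref{rota} are proved in Section~\ref{order}. In Section~\ref{conn}, we describe the minimal connected minors using two given elements, and we deduce a list of the unavoidable minors of large connected $k$-polymatroids. Hall \cite{thesis} found such a list for $k = 2$ and gave partial results for larger $k$.

\section{Preliminaries}
\label{prelim}

For matroid terminology, we refer to Oxley \cite{oxbook}. In a polymatroid, we write $r(X \mid Y)$ for $r(X \cup Y) - r(Y)$, and $\sqcap(X,Y)$ for $r(X) + r(Y) - r(X \cup Y)$. We often omit the braces from singletons. A set $X$ is {\it $1$-separating} if $\lambda(X) = 0$, and a polymatroid is {\it connected} if no non-empty proper subset is $1$-separating. The following is part of \cite[Lemma~2.2]{go}.

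\begin{lemma}
\label{equality}
If $X$, $C$, and $D$ are disjoint sets in a polymatroid $M$, then $\lambda_{M\ba D/C}(X) \le \lambda_M(X)$. If equality holds, then $\sqcap_M(X,C) = 0$.
\end{lemma}

Let $M$ be a $k$-polymatroid on $E$. For $X \subseteq E$, let $X\nat = X \times \{1,2,\dots,k\}$. The {\it natural matroid} $M\nat$ is the matroid on $E\nat$ in which a set $A$ has rank
$$\min\{r(X) + |A - X\nat| : X \subseteq E\}.$$
It is obtained by replacing each element by $k$ points placed freely on it; see \cite{bcf, young}. The set $X\nat$ has rank $r(X)$. The elements of $e\nat$ are {\it clones}, that is, interchanging two of them is an automorphism.

\begin{lemma}
\label{natural}
The natural matroids of the reductions of $M$ are precisely the minors of $M\nat$ whose ground sets have the form $X\nat$.
\end{lemma}

\begin{proof}
Let $L$ be a minor of $M\nat$ on $X\nat$. The elements of each $e\nat$ are clones in $L$, so each cyclic flat of $L$ has the form $Y\nat$. The rank of a set $A$ in $L$ is the minimum of $r_L(F) + |A - F|$ over all cyclic flats $F$. Hence $L$ is the natural matroid of the $k$-polymatroid $Y \mapsto r_L(Y\nat)$. Finally, contracting $j$ elements of $e\nat$ and deleting the others induces the $j$-compression of $e$.
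\end{proof}

It follows that compressions of distinct elements commute. Moreover, if $N$ is a reduction of $M$, then $\kappa_N(S \cap E(N), T \cap E(N)) \le \kappa_M(S,T)$.

We shall treat a matroid $L$ with a basis $B$ as if it were given by a matrix, in the manner of Kung \cite{kung} and Schrijver \cite{lex}. The elements of $B$ are {\it rows} and the other elements are {\it columns}. For a set $R$ of rows and a set $C$ of columns, let
$$\rho(R,C) = r(C \cup (B-R)) - |B - R|.$$
When $L$ is represented by $[I|A]$, this is the rank of the submatrix $A[R,C]$. For arbitrary sets $X$ and $Y$, we let $\rho(X,Y) = \rho(X \cap B, Y - B)$. A row $x$ and a column $y$ are {\it adjacent} if $\rho(x,y) = 1$. We write $L[X]$ for the minor obtained by contracting the rows and deleting the columns that are not in $X$. The next lemma lists standard consequences of the definition and of submodularity.

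\begin{lemma}
\label{rho}
Let $L$ be a matroid on $E$ with a basis $B$.
\begin{itemize}
\item[(i)] In each argument, $\rho$ is a matroid rank function. In particular, $\rho(X,Y) = 0$ if and only if no row in $X$ is adjacent to a column in $Y$.
\item[(ii)] If $\rho(R,C \cup y) > \rho(R,C)$, then $\rho(R',C \cup y) > \rho(R',C)$ for all $R' \supseteq R$.
\item[(iii)] If $\rho(R_2,C_1) = 0$, then $\rho(R_1 \cup R_2, C_1 \cup C_2) \ge \rho(R_1,C_1) + \rho(R_2,C_2)$.
\item[(iv)] $r(X) = |X \cap B| + \rho(E-X,X)$ and $\lambda(X) = \rho(E-X,X) + \rho(X,E-X)$.
\item[(v)] $B \cap X$ is a basis of $L[X]$, and its function $\rho$ is a restriction of that of $B$.
\item[(vi)] If $J$ has $p$ rows and $p$ columns, and $\rho(J,J) = p$, then $B \triangle J$ is a basis. Its function $\rho'$ satisfies $\rho'(X,Y) = \rho(X \cup J, Y \cup J) - p$ for all $X$ and $Y$ avoiding $J$.
\end{itemize}
\end{lemma}

We call the change of basis in (vi) a {\it pivot} on $J$. We shall also use Tutte's Linking Theorem \cite{link}.

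\begin{theorem}
\label{tutte}
If $S$ and $T$ are disjoint sets in a matroid $L$, then $L$ has a minor $N$ on $S \cup T$ such that $\lambda_N(S) = \kappa_L(S,T)$.
\end{theorem}

\section{A Linking Theorem for $k$-polymatroids}
\label{paths}

In this section, we prove Theorem~\ref{main} and its two corollaries. We take a reduction that needs many compressions and perform these as unevenly as possible. Together with the symmetry between clones, this choice forces a triangular pattern of bounded rank. That pattern gives a spike when its rank is zero, and gives a path otherwise.

\begin{proof}[Proof of Theorem~\ref{main}]
\setcounter{theorem}{1}
Suppose the theorem fails for $k$, $m$, and $n$. Then there are $k$-polymatroids $M_1,M_2,\ldots$ of increasing size, none containing $P_n$ or $\Lambda_n$, such that each $M_i$ has a reduction with at most $m$ elements that is not a reduction of any proper minor of $M_i$. By passing to a subsequence, we may assume that these reductions all equal $N$. Let $K = E(N)\nat$. We call the sets $e\nat$ with $e \in E(M_i) - E(N)$ {\it blocks}.

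By Lemma~\ref{natural}, $M_i\nat$ has a basis $B$ such that $M_i\nat[K] = N\nat$. Choose such a basis to maximize the sum of $|B \cap Z|^2$ over all blocks $Z$.

\begin{sublemma}
\label{tails}
For every block $Z$, both $\rho(Z,K)$ and $\rho(K,Z)$ are positive.
\end{sublemma}

Let $Z = e\nat$ and $L = M_i\nat[K \cup Z]$. If $\rho(Z,K) = 0$, then $K$ is spanned in $L$ by its rows, so $L \ba Z = L[K] = N\nat$. Then $N$ is a reduction of $M_i\ba e$; a contradiction. Dually, if $\rho(K,Z) = 0$, then $N$ is a reduction of $M_i/e$. Thus \ref{tails} holds. In particular, every block has both a row and a column.

\begin{sublemma}
\label{uneven}
Let $x$ be a row and $y$ be a column in distinct blocks that have the same number of rows. Then $K$ contains a set $R$ of rows and a set $C$ of columns such that $\rho(R \cup x, C \cup y) \neq \rho(R,C) + 1$.
\end{sublemma}

Suppose not. Taking $R$ and $C$ to be empty shows that $x$ and $y$ are adjacent. By Lemma~\ref{rho}(vi), pivoting on $\{x,y\}$ does not alter $\rho$ on $K$, so it does not alter $M_i\nat[K]$. But this pivot increases the sum that $B$ was chosen to maximize. Hence \ref{uneven} holds.

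Next we pass to a limit. By Ramsey's Theorem, for each $h$, some $M_i\nat$ has a sequence of $h$ blocks such that the function $\rho$ on the union of $K$ with a subsequence depends only on the length of the subsequence. For each length, there are only finitely many such functions. Hence, by K\H{o}nig's Lemma, there is a set consisting of $K$ and blocks $Z_q$ for $q \in \mathbb{Q}$, divided into rows and columns, with a function $\rho$ on pairs of finite subsets, such that the following hold.
\begin{itemize}
\item[(A1)] The union of $K$ with finitely many blocks is isomorphic, by a map that fixes $K$ and preserves blocks, rows, and $\rho$, to such a union in some $M_i\nat$.
\item[(A2)] $\rho$ is invariant under the order-preserving bijections of $\mathbb{Q}$, and under all permutations of the rows, or of the columns, of a block.
\end{itemize}
We call $q$ the {\it time} of $Z_q$ and of its elements. All blocks have the same number $j$ of rows. For infinite sets, we define $\rho$ as a supremum. By (A1), each finite set $X$ carries a matroid $L[X]$, and \ref{tails} and \ref{uneven} still hold. By Lemma~\ref{natural}, a minor of $L[X]$ whose ground set is a union of blocks is the natural matroid of a reduction of some $M_i$.

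\begin{sublemma}
\label{clone}
Let $x$ be a row and $y$ be a column in distinct blocks. There is a pivot within $K$ after which $x$ and $y$ are not adjacent.
\end{sublemma}

Take $R$ and $C$ as in \ref{uneven}. Then $\rho(R \cup x, C \cup y) - \rho(R,C)$ is $0$ or $2$. Suppose it is $2$. Then $\rho(R \cup x,C)$ and $\rho(R,C \cup y)$ both equal $\rho(R,C) + 1$. Let $y'$ be a column in the same block as $x$. By (A2), $\rho(R,C \cup y') = \rho(R,C) + 1$. Hence, by Lemma~\ref{rho}(ii), $\rho(R \cup x, C \cup y') = \rho(R,C) + 2$. But $x$ and $y'$ are clones. Thus, in any of our finite matroids containing $K$ and their block,
$$r(C \cup y' \cup (B - R - x)) = r(C \cup (B - R)).$$
This says that $\rho(R \cup x, C \cup y') = \rho(R,C) + 1$; a contradiction.

Therefore $\rho(R \cup x, C \cup y) = \rho(R,C)$. By Lemma~\ref{rho}(i) and (ii), we may replace $R$ and $C$ by subsets so that this remains true and $|R| = |C| = \rho(R,C)$. Pivoting on $R \cup C$ now gives \ref{clone}.

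By \ref{clone} and (A2), there is a pivot within $K$ after which no row of a block is adjacent to a column of a later block. There is another after which no row of a block is adjacent to a column of an earlier block. A pivot within $K$ changes $\rho(X,Y)$ by at most $|K|$ when $X$ and $Y$ avoid $K$. From now on, we use the basis given by the second pivot. This preserves (A2) and the matroids on unions of $K$ with blocks. It also preserves \ref{tails} since, in $L[K \cup Z]$, we have $\rho(Z,K) = r(K) - r(N)$ and $\rho(K,Z) = r(Z) - j$. We have established the following.

\begin{sublemma}
\label{causal}
No row of a block is adjacent to a column of an earlier block. Moreover, the number $\pi = \rho\bigl(\bigcup_{q<0} Z_q, \bigcup_{q>0} Z_q\bigr)$ is finite.
\end{sublemma}

By (A2), $\rho(X,Y) = \pi$ whenever $X$ and $Y$ are the unions of the blocks in two non-empty open intervals, the first preceding the second.

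\begin{sublemma}
\label{spike}
$\pi > 0$.
\end{sublemma}

Suppose $\pi = 0$. Then no two elements in distinct blocks are adjacent. By \ref{tails} and (A2), $K$ has a row $s$ that is adjacent to every column of every block, and a column $u$ that is adjacent to every row of every block. Let $Y = Z_1 \cup \dots \cup Z_n$, and let $X$ be a union of $h$ of these blocks, where $h \ge 1$. By Lemma~\ref{rho}(iv), the rank of $X$ in $L[Y \cup \{s,u\}]/u\ba s$ is
$$jh + \rho((Y - X) \cup s, X \cup u) - 1.$$
As $\rho(Y-X,X) = 0$, the middle term is at most two. When $h < n$, it equals two by Lemma~\ref{rho}(iii). When $h = n$, it equals one. The resulting ranks, $jh + 1$ and $jn$, exceed those in $\Lambda_n$ by $(j-1)h$. Hence some $M_i$ contains $\Lambda_n$. This contradiction proves \ref{spike}.

Call a finite set of elements from distinct blocks a {\it staircase} if, as its elements are read in order of time, the number of rows so far minus the number of columns so far is always in $\{0,1,\dots,\pi\}$ and ends at $0$.

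\begin{sublemma}
\label{stair}
If $J$ is a staircase, then $\rho(J,J) = |J|/2$.
\end{sublemma}

Let $F_\tau$ be the set of columns with times after $\tau$. Let $R$ and $C$ be the sets of rows and columns in an initial segment of $J$. We show by induction that, if $\tau$ is later than this segment, then
$$\rho(R,C) = |C| \quad \text{and} \quad \rho(R,C \cup F_\tau) = |R|.$$
By (A2), the choice of $\tau$ is immaterial. The assertion is clear for the empty segment. Assume it holds for $R$ and $C$, and take $\tau$ before the next element of $J$.

Suppose the next element is a column $y$. Then $|R| > |C|$, so some member of $F_\tau$ increases $\rho(R,C)$. By (A2), so does $y$. The second equation is unaffected.

Now suppose the next element is a row $x$. Then $|R| < |C| + \pi$. Take $\tau'$ later than $x$, and let $X$ be the set of rows with times between $\tau$ and $\tau'$. By \ref{causal} and Lemma~\ref{rho}(iii),
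$$\rho(R \cup X, C \cup F_{\tau'}) \ge |C| + \pi > |R|.$$
Thus some member of $X$ increases $\rho(R,C \cup F_{\tau'})$. By (A2), so does $x$. The first equation is unaffected. This completes the induction, and \ref{stair} follows.

For each $i$ in $\{1,2,\dots,n\}$, choose $\pi - 1$ rows followed by $\pi - 1$ columns from distinct blocks with times strictly between $i-1$ and $i$. Let $J$ be the set of all the chosen elements. By \ref{stair}, we can pivot on $J$ in $L[Z_0 \cup \dots \cup Z_n \cup J]$. Let $\rho'$ be the resulting function.

\begin{sublemma}
\label{thin}
For distinct $a$ and $b$ in $\{0,1,\dots,n\}$, we have $\rho'(Z_a,Z_b) > 0$ if and only if $a < b$. Moreover, $\rho'(Z_0 \cup \dots \cup Z_{i-1}, Z_i \cup \dots \cup Z_n) \le 1$ for all $i$.
\end{sublemma}

Let $x$ be a row of $Z_a$ and $y$ be a column of $Z_b$. If $a < b$, then $J \cup \{x,y\}$ is a staircase, so $\rho'(x,y) = 1$. Suppose $a > b$. The column $y$ and the $b(\pi-1)$ columns of $J$ that precede it are adjacent to at most $b(\pi - 1)$ rows of $J \cup x$. Hence $\rho'(x,y) = 0$.

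For the last assertion, take the rows in $Z_0 \cup \dots \cup Z_{i-1} \cup J$ and the columns in $Z_i \cup \dots \cup Z_n \cup J$. Discard the columns of $J$ before time $i-1$ and the rows of $J$ after time $i$. This removes $(n-1)(\pi-1)$ elements, and every remaining row precedes every remaining column. Thus the value of $\rho$ on the original rows and columns is at most $(n-1)(\pi-1) + \pi$, which is $|J|/2 + 1$. Hence \ref{thin} holds.

Finally, consider the minor on $Z_0 \cup \dots \cup Z_n$ determined by the new basis. Let $I$ be a subset of $\{1,2,\dots,n\}$ that consists of $c$ maximal runs of consecutive integers. Let $X = \bigcup_{i \in I} Z_i$, and let $X'$ be the union of the other blocks of the minor. Each run is immediately preceded by a maximal run of indices that are not in $I$. By \ref{thin}, each of these $c$ gaps contributes at most one to $\rho'(X',X)$, and a gap following the last run contributes nothing. By \ref{thin} and Lemma~\ref{rho}(iii), $\rho'(X',X) \ge c$. Thus $X$ has rank $j|I| + c$. The rank of $I$ in $P_n$ is $|I| + c$. Deleting $Z_0$, we conclude that some $M_i$ contains $P_n$. This contradiction proves the theorem.
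\end{proof}

\begin{proof}[Proof of Corollary~\ref{linking}]
Suppose $\kappa_M(S,T) = t$. For a set $A$ in $M\nat$, when $A - e\nat$ is fixed, $\lambda(A)$ is a concave function of $|A \cap e\nat|$. Thus its minimum is attained when $A$ contains or avoids $e\nat$. Hence $\kappa_{M\nat}(S\nat,T\nat) = t$. By Theorem~\ref{tutte}, $M\nat$ has a minor on $S\nat \cup T\nat$ in which $\lambda(S\nat) = t$. By Lemma~\ref{rho}(iv), this value is witnessed by $t$ rows and $t$ columns. Therefore $M$ has a reduction $N$ with at most $2t$ elements, all in $S \cup T$, such that $\lambda_N(S \cap E(N)) \ge t$.

By Theorem~\ref{main}, $N$ is a reduction of a minor $M\ba D/C$ of bounded size. Perform only those deletions and contractions that lie outside $S \cup T$. The resulting minor has $N$ as a reduction, so the connectivity between $S$ and $T$ in it is $t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{natcor}]
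Suppose that the excluded minors for $\mathcal{M}$ have at most $m$ elements. Let $M$ be an excluded minor for the corresponding class of $k$-polymatroids that contains neither $P_n$ nor $\Lambda_n$. Then $M\nat$ has a minor outside $\mathcal{M}$ with at most $m$ elements. By Lemma~\ref{natural}, $M$ has a reduction $N$ with at most $m$ elements such that $N\nat \notin \mathcal{M}$. No proper minor of $M$ has $N$ as a reduction, so Theorem~\ref{main} bounds $|E(M)|$.
\end{proof}

\section{Well-quasi-ordering}
\label{order}

A {\it branch-decomposition} of a polymatroid $M$ is a cubic tree whose leaves are the elements of $M$. Each edge displays a partition $(X,E-X)$, and its {\it width} is $\lambda(X)$. The {\it branch-width} of $M$ is the least $w$ for which some branch-decomposition has all widths at most $w$. Taking minors does not increase it. A branch-decomposition is {\it linked} if, whenever two edges display disjoint sets $S$ and $T$, the least width on the shortest path containing both edges is $\kappa(S,T)$.

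We use two results of Geelen, Gerards, and Whittle \cite{ggw}. They prove the first for all integer-valued symmetric submodular functions, and derive the second from a lemma of Robertson and Seymour.

\begin{theorem}
\label{linked}
A polymatroid of branch-width $w$ has a linked branch-decomposition in which all widths are at most $w$.
\end{theorem}

Consider a countable forest of finite cubic trees, each rooted at a leaf, in which each non-leaf edge $g$ has a left child $g^-$ and a right child $g^+$. Suppose the edges are given {\it grades} from a finite linearly ordered set. An edge $g$ is {\it tied} to an edge $g'$ below it if the two have the same grade and no edge between them has a smaller grade.

\begin{lemma}
\label{trees}
Let $\preceq$ be a quasi-order on the edges with no infinite strictly descending sequence such that $g' \preceq g$ whenever $g$ is tied to $g'$. If the leaf edges are well-quasi-ordered but the root edges are not, then there is an antichain $g_1,g_2,\ldots$ of non-leaf edges with $g_1^- \preceq g_2^- \preceq \cdots$ and $g_1^+ \preceq g_2^+ \preceq \cdots$.
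\end{lemma}

Theorems~\ref{wqo} and \ref{rota} will both follow from the next result. Its proof follows the plan of \cite{ggw} with two changes. The grades record more than the widths, and two representations are carried at once.

\begin{theorem}
\label{pairs}
Let $\mathbb{F}$ be a finite field, and let $\mathcal{C}$ be a class of $k$-polymatroids of bounded branch-width that has the linking property. Let $M_1,M_2,\ldots$ be members of $\mathcal{C}$ whose elements are labelled from a well-quasi-order. Suppose each $M_i$ has an element $z_i$ such that both $M_i\ba z_i$ and $M_i/z_i$ are $\mathbb{F}$-representable. Then, for some $i < j$, there is an isomorphism from $M_i$ to a minor of $M_j$ under which labels weakly increase.
\end{theorem}

\begin{proof}
We may assume that each $M_i$ has at least two elements, that $r(z_i)$ and $\lambda(z_i)$ do not depend on $i$, and that the labels of $z_1,z_2,\ldots$ weakly increase. Fix representations of $M_i\ba z_i$ and $M_i/z_i$. Every statement below about vector spaces is to be read in both representations. We write $\sa{X}$ for the span of the subspaces assigned to $X$.

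Take a linked branch-decomposition of each $M_i$ with bounded widths, and root it at $z_i$. When working in one tree, we drop the subscript $i$. For an edge $g$, let $A_g$ be the displayed set avoiding $z$, and let
$$G_g = \sa{A_g} \cap \sa{E - z - A_g}.$$
The dimension of $G_g$ is at most the width of $g$.

For edges $g'$ and $g$ of the forest, write $g' \preceq g$ if there are a partition $(X,C,D)$ of $A_g$ and a bijection from $A_{g'}$ to $X$, under which labels weakly increase, such that the following hold. First, $\sa{C} \cap G_g = 0$. Secondly, there is a linear injection from $\sa{A_{g'}}$ to $\sa{A_g}/\sa{C}$ that takes the subspace of each element onto the image of the subspace of the corresponding element, and takes $G_{g'}$ onto the image of $G_g$. The partition and the bijection must be the same for both representations.

This is a quasi-order. As $\mathbb{F}$ is finite, any set of edges with $|A_g|$ bounded is well-quasi-ordered. Thus the leaf edges are well-quasi-ordered, and there is no infinite strictly descending sequence.

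Suppose $g'$ is below $g$, both have width $t$, and no edge between them has smaller width. Call $(g,g')$ {\it rigid} if there is no partition $(C,D)$ of $A_g - A_{g'}$ with $\lambda_{M\ba D/C}(A_{g'}) = t$. Let $h(g)$ be the largest $h$ for which there are edges $g_0,g_1,\dots,g_h$ with $g_h = g$ such that each $(g_{a-1},g_a)$ is rigid.

\begin{sublemma}
\label{height}
The numbers $h(g)$ are bounded.
\end{sublemma}

Let $S = A_g$ and $T = E - A_{g_0}$. As the decomposition is linked, $\kappa(S,T)$ is the width $t$ of $g$. By the linking property, there is a minor that preserves $\kappa(S,T)$ and keeps at most $f$ other elements, where $f$ depends only on $t$. If $h > f$, then this minor removes all of some set $A_{g_{a-1}} - A_{g_a}$. Performing only these removals leaves $\kappa(S,T) = t$, so $(g_{a-1},g_a)$ is not rigid. Hence \ref{height} holds.

Give $g$ the grade $(\lambda_M(A_g), \lambda_{M\ba z}(A_g), \lambda_{M/z}(A_g), h(g))$, and order the grades lexicographically. By \ref{height}, there are only finitely many grades.

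\begin{sublemma}
\label{tied}
If $g$ is tied to $g'$, then $g' \preceq g$.
\end{sublemma}

As $h(g) = h(g')$, the pair $(g,g')$ is not rigid. Let $(C,D)$ be a partition showing this. Write $M' = M\ba D/C$, $A = A_{g'}$, and $Y = E - z - A_g$. Then $\lambda_{M'}(A) = \lambda_M(A_g)$. We show first that the same removals work for $M/z$ and for $M\ba z$. By submodularity,
\begin{align*}
\lambda_{M'}(A) - \lambda_{M'/z}(A) &= r(z \mid C) - r(z \mid A \cup C)\\
&\le r(z) - r(z \mid A_g) = \lambda_M(A_g) - \lambda_{M/z}(A_g),\\
\lambda_{M'}(A) - \lambda_{M'\ba z}(A) &= r(z \mid Y \cup C) - r(z \mid A \cup Y \cup C)\\
&\le r(z \mid Y) - r(z \mid A_g \cup Y) = \lambda_M(A_g) - \lambda_{M\ba z}(A_g).
\end{align*}
Let $N$ be $M/z$ or $M\ba z$. These inequalities, together with Lemma~\ref{equality} and the equality of the grades, show that $\lambda_{N\ba D/C}(A)$, $\lambda_N(A)$, and $\lambda_N(Y)$ have a common value $d$. By Lemma~\ref{equality} again, the quotient map by $\sa{C}$ is injective on $\sa{A}$ and on $\sa{Y}$.

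The images of $\sa{A}$ and $\sa{Y}$ meet in a space $H$ of dimension $d$. A vector of $\sa{A}$ whose image is in $H$ lies in $\sa{Y \cup C}$, and hence in $G_{g'}$. As $G_{g'}$ has dimension $d$, its image is $H$. By symmetry, the image of $G_g$ is $H$. Thus the partition $(A,C,D)$ of $A_g$ shows that \ref{tied} holds.

\begin{sublemma}
\label{roots}
The root edges are well-quasi-ordered.
\end{sublemma}

Suppose not, and take $g_1,g_2,\ldots$ as in Lemma~\ref{trees}. The maps showing that $g_1^- \preceq g_2^- \preceq \cdots$ identify all the spaces $G_{g_a^-}$ with one finite space $G^-$. Define $G^+$ similarly. For each $g = g_a$, consider the addition map from $\sa{A_{g^-}} \oplus \sa{A_{g^+}}$ onto $\sa{A_g}$. Its kernel $U_a$ lies in $G^- \oplus G^+$. So does the preimage $W_a$ of $G_g$, because, if $u + v \in G_g$ with $u \in \sa{A_{g^-}}$ and $v \in \sa{A_{g^+}}$, then $u \in G_{g^-}$ and $v \in G_{g^+}$.

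Choose $a < b$ with $(U_a,W_a) = (U_b,W_b)$. Let $C^-$ and $C^+$ be the sets that are contracted in showing that $g_a^- \preceq g_b^-$ and $g_a^+ \preceq g_b^+$. Then $\sa{C^-} \oplus \sa{C^+}$ meets $G^- \oplus G^+$ trivially, so $\sa{C^- \cup C^+} \cap G_{g_b} = 0$. The direct sum of the two injections is the identity on $G^- \oplus G^+$, so it takes $U_a$ onto $U_b$ and $W_a$ onto $W_b$. It therefore induces an injection from $\sa{A_{g_a}}$ to $\sa{A_{g_b}}/\sa{C^- \cup C^+}$ showing that $g_a \preceq g_b$. This contradiction proves \ref{roots}.

By \ref{roots}, there are $i < j$ and a minor $M' = M_j \ba D/C$ using $z_j$ for which one bijection, under which labels weakly increase, gives both $M_i\ba z_i \cong M'\ba z_j$ and $M_i/z_i \cong M'/z_j$. Then
$$\lambda_{M'}(z_j) = r(M'\ba z_j) - r(M'/z_j) = \lambda_{M_i}(z_i) = \lambda_{M_j}(z_j).$$
By Lemma~\ref{equality}, $r_{M'}(z_j) = r_{M_j}(z_j) = r_{M_i}(z_i)$. A polymatroid is determined by the rank, the deletion, and the contraction of one element. Hence the bijection extends to an isomorphism from $M_i$ to $M'$.
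\end{proof}

\begin{proof}[Proof of Theorem~\ref{wqo}]
If the class has the linking property, then it is strongly well-quasi-ordered by Theorem~\ref{pairs}. Suppose the linking property fails for $t$. Then the class has members $M_i$ with $\kappa_{M_i}(S_i,T_i) = t$ such that deleting or contracting any element outside $S_i \cup T_i$ reduces this value, and the number of such elements strictly increases with $i$. Use three incomparable labels for $S_i$, $T_i$, and the other elements.

Suppose that $i < j$ and $M_i$ is a labelled minor of $M_j$. Then some element outside $S_j \cup T_j$ is removed in forming this minor, and that removal alone leaves $\kappa(S_j,T_j) \ge t$; a contradiction. The last assertion of the theorem follows from Corollary~\ref{linking}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rota}]
Every single-element deletion and contraction of an excluded minor for $\mathcal{R}$ is $\mathbb{F}$-representable, and the excluded minors form an antichain. Apply Corollary~\ref{linking} and Theorem~\ref{pairs}.
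\end{proof}

We have not been able to remove the bound on branch-width from Theorem~\ref{rota}. When $k = 1$, the following is Rota's Conjecture, a proof of which was announced by Geelen, Gerards, and Whittle \cite{rota}.

\begin{conjecture}
For every finite field $\mathbb{F}$ and all $k$ and $n$, all but finitely many of the $k$-polymatroids that are excluded minors for $\mathbb{F}$-representability contain $P_n$ or $\Lambda_n$.
\end{conjecture}

\section{Unavoidable Minors}
\label{conn}

For connectedness itself, the obstructions to linking can be described exactly, and without using compressions. Let $G(M)$ be the graph on $E(M)$ in which $x$ and $y$ are joined if $\sqcap_{M/C}(x,y) > 0$ for some subset $C$ of $E - \{x,y\}$. Equivalently, the function $C \mapsto r(x \mid C)$ depends on whether $y \in C$. If $N$ is a minor of $M$, then $G(N)$ is a subgraph of $G(M)$.

A polymatroid $M$ is a {\it thread} if its ground set has a partition into non-empty {\it layers} $L_0,L_1,\dots,L_d$, with $|L_0| = |L_d| = 1$, such that
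\begin{itemize}
\item[(T1)] distinct elements are joined in $G(M)$ if and only if they are in the same layer or in consecutive layers; and
\item[(T2)] if $0 < i < d$ and $e \in L_i$, then $L_0 \cup \dots \cup L_{i-1}$ is $1$-separating in one of $M\ba e$ and $M/e$, and $L_{i+1} \cup \dots \cup L_d$ is $1$-separating in the other.
\end{itemize}
Thus $P_n$ is a thread with $n$ layers. For a matroid $U$, let $cU$ be the polymatroid with rank function $cr_U$. Lov\'asz, Schrijver, and Seymour proved that every large connected matroid has a large circuit or cocircuit (see \cite{oxbook}). This extends as follows.

\begin{theorem}
\label{unavoid}
For all $k$ and $n$, every sufficiently large connected $k$-polymatroid has a minor that is a thread with at least $n$ layers, or is equivalent to $cU_{1,n}$ or $cU_{n-1,n}$ for some positive integer $c$.
\end{theorem}

The proof uses three lemmas.

\begin{lemma}
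\label{graph}
A set $X$ is $1$-separating in $M$ if and only if no edge of $G(M)$ joins $X$ to $E - X$. Moreover, if $xy$ is an edge of $G(M)$ and $e \notin \{x,y\}$, then $xy$ is an edge of at least one of $G(M\ba e)$ and $G(M/e)$, and it is an edge of both unless $e$ is joined to both $x$ and $y$.
\end{lemma}

\begin{proof}
If $\lambda(X) = 0$, then, by Lemma~\ref{equality}, no edge leaves $X$. Conversely, if no edge leaves $X$, then $r(x \mid X' \cup (E - X)) = r(x \mid X')$ whenever $x \in X$ and $X' \subseteq X - x$. Summing along an ordering of $X$ gives $r(X \mid E - X) = r(X)$.

Now suppose $\sqcap_{M/C}(x,y) > 0$. The edge $xy$ survives the contraction of $e$ if $e \in C$, and survives its deletion otherwise. If $e$ is not joined to $x$, say, then both $C - e$ and $C \cup e$ may be used in place of $C$.
\end{proof}

\begin{lemma}
\label{thread}
Let $s$ and $t$ be distinct elements of a connected polymatroid $M$. No proper minor of $M$ using $s$ and $t$ is connected if and only if $M$ is a thread with end layers $\{s\}$ and $\{t\}$.
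\end{lemma}

\begin{proof}
By (T2), such a thread has no connected proper minor using $s$ and $t$. Conversely, suppose $M$ has no such minor. Then, for each other element $e$, both $G(M\ba e)$ and $G(M/e)$ have $s$ and $t$ in different components. Let $L_i$ be the set of elements at distance $i$ from $s$ in $G(M)$.

Let $x_0x_1 \dots x_d$ be a shortest path from $s$ to $t$, and let $e$ be an element not on it. Each of the deletion and the contraction of $e$ destroys an edge of the path. By Lemma~\ref{graph}, no edge is destroyed by both, and $e$ is joined to the ends of every destroyed edge. As the path is shortest, it follows that, for some $i$, one operation destroys only $x_{i-1}x_i$ and the other destroys only $x_ix_{i+1}$. Thus $e \in L_i$, and $e$ is joined to $x_{i-1}$, $x_i$, and $x_{i+1}$. In particular, every element lies on a shortest path from $s$ to $t$, and $L_d = \{t\}$. Applying the same argument to a shortest path through a given element of $L_{i-1} \cup L_i \cup L_{i+1}$, we obtain (T1).

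Now take $e \in L_i$ with $0 < i < d$. If $L_i = \{e\}$, then (T2) follows from Lemma~\ref{graph}. Otherwise, take $x \in L_{i-1}$, $f \in L_i - e$, and $y \in L_{i+1}$. By the last paragraph, one operation on $e$ destroys $xf$ and preserves $fy$, while the other does the reverse. For fixed $f$, which operation is which cannot depend on $x$ or $y$.

Suppose it depends on $f$. Then, for some $f$ and $f'$ in $L_i - e$, deletion preserves $xf'$ and $fy$, while contraction preserves $xf$ and $f'y$. One of these operations also preserves $ff'$, so it leaves a path from $s$ to $t$; a contradiction. Hence one operation destroys all the edges from $L_{i-1}$ to $L_i - e$, and the other destroys all those from $L_i - e$ to $L_{i+1}$. This gives (T2).
\end{proof}

\begin{lemma}
\label{degree}
For all $k$ and $n$, there is an integer $\Delta$ such that, if $M$ is a $k$-polymatroid and $G(M)$ has a vertex of degree more than $\Delta$, then $M$ has a minor equivalent to $cU_{1,n}$ or $cU_{n-1,n}$ for some positive integer $c$.
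\end{lemma}

\begin{proof}
Suppose $M$ has no such minor. Fix an element $s$, and let $\phi(C) = r(s \mid C)$ for $C \subseteq E - s$. Then $\phi$ is non-increasing with values in $\{0,1,\dots,k\}$.

\begin{sublemma}
\label{sens}
There is an integer $m$, depending only on $k$ and $n$, such that, for each $C$, at most $m$ elements change $\phi(C)$ when added, and at most $m$ elements change $\phi(C)$ when removed.
\end{sublemma}

Suppose that many elements $e$ change $\phi(C)$ when added. Each satisfies $\sqcap_{M/C}(s,e) > 0$. By Ramsey's Theorem, there is a large set $Y$ of them and there are integers $\delta_1 \ge \delta_2 \ge \cdots$ such that every $h$-element subset of $Y$ has rank $\delta_1 + \dots + \delta_h$ in $M/C$. If $\delta_{k+1} = \delta_1$, then rank is additive on a $(k+1)$-element subset $Y'$ of $Y$. By submodularity, $\sqcap_{M/C}(s,Y') \ge k+1$, which is impossible.

Thus the sequence drops at some index at most $k$, and it drops at most $k$ times in all. As $Y$ is large, $\delta_i > \delta_{i+1} = \dots = \delta_{i+n-1}$ for some $i$. Contracting $i-1$ elements of $Y$ and restricting to $n$ others gives a minor equivalent to $(\delta_i - \delta_{i+1})U_{1,n}$; a contradiction.

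For removals, apply the same argument to the $k$-dual of $M|(C \cup s)$. The {\it $k$-dual} of a $k$-polymatroid $(E,r)$ has rank function $X \mapsto k|X| + r(E-X) - r(E)$, and this duality interchanges deletion and contraction. The local connectivity of $s$ and $e$ in the dual is $\phi(C - e) - \phi(C)$, and the dual of a polymatroid equivalent to $cU_{1,n}$ is equivalent to $cU_{n-1,n}$. Hence \ref{sens} holds.

The rest is a standard argument for monotone functions. Each neighbour of $s$ belongs to a minimal set $C$ with $\phi(C) \le i$, for some $i$ in $\{0,1,\dots,k-1\}$. By \ref{sens}, these minimal sets have at most $m$ elements. Suppose that, for some $i$, there are more than $m!\,m^m$ of them. By the Sunflower Lemma \cite{er}, some $m+1$ of them pairwise meet in the same set $C_0$, and $\phi(C_0) > i$. A maximal superset $C$ of $C_0$ with $\phi(C) > i$ omits an element from each of these $m+1$ sets. The omitted elements are distinct, and each changes $\phi(C)$ when added, contradicting \ref{sens}. Thus we may take $\Delta = k\,m!\,m^{m+1}$.
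\end{proof}

\begin{proof}[Proof of Theorem~\ref{unavoid}]
By Lemmas~\ref{graph} and \ref{degree}, we may assume that $G(M)$ is connected and has bounded degree. As $M$ is large, $G(M)$ has vertices $s$ and $t$ at distance at least $n$. By Lemma~\ref{thread}, a minimal connected minor using $s$ and $t$ is a thread with these ends. Distances do not decrease in minors, so this thread has more than $n$ layers.
\end{proof}

Threads cannot be replaced by paths in Theorem~\ref{unavoid}, even when $k = 2$. Take a long path in which every edge other than the first and last has been doubled. On the edges at each vertex, put a circuit or a rank-one uniform matroid, alternating between these along the path. The sum of the rank functions is a $2$-polymatroid, and it is a thread whose layers are the parallel classes of the graph.

By (T2), a connected minor with at least five elements keeps both elements of some inner layer, together with elements on each side of that layer. Its graph is therefore not complete, and it has an automorphism that is a transposition. Such a minor is not equivalent to a path or a spike. The same example shows that, in Theorem~\ref{main} and Corollary~\ref{linking}, it would not be enough to exclude $P_n$ and $\Lambda_n$ as minors rather than as reductions.

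\end{document}
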